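\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbf{n}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A linear proof of the gradient estimate]
{A linear proof of the sharp gradient estimate for mean curvature
flow of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Write the points of $\RR^{n+1}$ as $z=(x,y)$, with $x\in\RR^n$, and
let $M_t$ be the graph $y=u(x,t)$ of a smooth function $u$. These
graphs \emph{flow by mean curvature} when they can be parametrized so
that
\begin{equation}\label{e:mcf}
    z_t=\Delta_{M_t}z \, .
\end{equation}

Colding and Minicozzi, \cite{CM}, bounded the gradient of such a graph
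at positive times by its initial height alone. The purpose of this
note is to deduce their estimate from one linear differential
inequality and the weak maximum principle. We write $B_r\subset\RR^n$
for the closed ball of radius $r$ about $0$, $du$ for the gradient of
$u$ in $x$, and $\|\cdot\|_\infty$ for the sup norm.

The argument gives the estimate in the following form (the companion
area estimate is treated in Section \ref{s:area}):

\begin{Thm}\label{t:grad}
Whenever the graph of $u:B_r\times[0,r^2/(4n)]\to\RR$ flows by mean
curvature, we have
\begin{equation}\label{e:grad}
    \log|du|\big(0,r^2/(4n)\big)\le
    3+n\,\big(2+r^{-1}\|u(\cdot,0)\|_\infty\big)^2 \, .
\end{equation}
\end{Thm}

The right side is at most $7n\,(1+r^{-1}\|u(\cdot,0)\|_\infty)^2$.
Hence Theorem \ref{t:grad} contains theorem 1 of \cite{CM}, with
$C(n)=7n$. That theorem assumes a flow on the larger set
$B_{\sqrt{2n+1}\,r}\times[0,r^2]$.

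For minimal graphs of any dimension, the interior gradient estimate is
due to Bombieri, De Giorgi, and Miranda, \cite{BDM}; Korevaar,
\cite{K}, later obtained a version of it by the maximum principle. His
method was carried over to the flow by Ecker and Huisken, \cite{EH2},
whose bound involves the initial gradient. Bounds free of the initial
gradient were proved by Evans and Spruck in theorem 5.2 of \cite{ES}
and then in \cite{CM}, by essentially the same argument; see the
introduction of \cite{AC}. That argument was extended to anisotropic
flows by Clutterbuck, \cite{C}, and to higher codimension by Wan,
\cite{W}. The two-point method of Andrews and Clutterbuck, \cite{AC},
is different, but its estimates are not local in space.

In Korevaar's method one multiplies $v=(1+|du|^2)^{1/2}$ by a cutoff
that depends on the height. At a maximum of the product, the
derivatives of $v$ are eliminated using the first order condition. One
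then tunes the cutoff, and distinguishes large from small gradient, to
bound $|du|$ at that point. The outcome involves the height at later
times, so a second argument is needed to control this by the initial
height.

None of these steps occurs here. We compare $t/v$, which is a
supersolution of the heat equation on $M_t$, with
$(1-|x|^2-2nt)\,\psi(y,t)$, where $\psi$ is a bounded solution of the
heat equation on the line. The factor $1-|x|^2-2nt$ and the evolution
of $v$ come from \cite{EH1}, \cite{EH2}. The closest earlier barriers
are those of \cite{CM} and \cite{C}, where such a factor is combined
with a Gaussian in $y$ (in \cite{C}, with a power of the heat kernel).
Weighting by $t$ is a classical device from Bernstein-type estimates.
What we add is the observation that, when $\psi$ solves the heat
equation exactly, every error term is bounded by a multiple of $1/v$
and is therefore absorbed by $t/v$.

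\vskip2mm
The grim reaper example in proposition 1 of \cite{CM} shows that the
square in \eqref{e:grad} is needed. If the speed in that example is
chosen optimally, one sees that the coefficient $n$ cannot be lowered
either. This will not be used later.

\begin{Pro}\label{p:sharp}
For each $m\ge1$, there is a graphical mean curvature flow
$u:\RR^n\times[0,\infty)\to\RR$ with $\|u(\cdot,0)\|_\infty=m$ and
\begin{equation}
    \log|du|\big(0,1/(4n)\big)\ge n\,m^2-2 \, .
\end{equation}
\end{Pro}

\begin{proof}
Put $T=1/(4n)$ and $\lambda=2nm$. The grim reaper
\[
    G(s,t)=m-\lambda t+\lambda^{-1}\log\sin(\lambda s) \, ,
    \qquad 0<s<\pi/\lambda \, ,
\]
is a one-dimensional solution which tends to $-\infty$ at both ends.
Take $U(\cdot,0)$ smooth, odd and compactly supported, with values in
$[0,m]$ for $s\ge0$, and equal to $m$ where $G(\cdot,0)\ge0$. An
entire smooth Lipschitz graph has a smooth graphical evolution for all
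time, \cite{EH2}; call it $U(s,t)$. By the maximum principle, both
$U(s,t)$ and $-U(-s,t)$ are at least $G(s,t)$.

Define $\delta\in(0,\pi/(2\lambda)]$ by
$\sin(\lambda\delta)=\e^{1-nm^2}$, so that $G(\delta,T)=1/\lambda$. At
some $s_0\in(-\delta,\delta)$ we then have
\[
    U_s(s_0,T)\ge\frac1{\lambda\delta}
    \ge\frac{2}{\pi\sin(\lambda\delta)}\ge\e^{nm^2-2} \, .
\]
Now let $u(x,t)=U(x_1+s_0,t)$.
\end{proof}

\vskip2mm
In what follows, $\nn=(-du,1)/v$ is the upward unit normal of $M_t$,
$A$ is the second fundamental form, and $H=-\dv(du/v)$ is the mean
curvature, with the divergence taken in $\RR^n$. Thus \eqref{e:mcf}
amounts to $u_t=-Hv$. The gradient and Laplacian of $M_t$ are $\nabla$
and $\Delta$, and
\[
    L=\partial_t-\Delta \, ,
\]
where $\partial_t$ follows the motion \eqref{e:mcf}.

\section{The gradient estimate for graphs}\label{s:grad}

Theorem \ref{t:grad} is a special case of a pointwise bound:

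\begin{Pro}\label{p:grad}
Let the graph of $u:B_1\times[0,T]\to\RR$ flow by mean curvature and
put $m=\|u(\cdot,0)\|_\infty$. Then, on $B_1\times(0,T]$,
\begin{equation}\label{e:point}
    (1-|x|^2-2nt)\,(1+|du|^2)^{1/2}
    \le 24\sqrt{\pi}\;t^{3/2}\,\e^{(m+2)^2/(4t)} \, .
\end{equation}
\end{Pro}

Indeed, after scaling to $r=1$, the choice $x=0$ and $t=1/(4n)$ gives
$|du|\le6\sqrt\pi\,\e^{n(m+2)^2}$, and $6\sqrt\pi<\e^3$.

Here is the idea. Set
\[
    w=1/v=\langle\nn,e_{n+1}\rangle\in(0,1] \, , \qquad
    \eta=1-|x|^2-2nt \, .
\]
We need a lower bound for $w$. On a vertical hyperplane, where $w=0$,
the variables $x$ and $y$ separate, so $\eta$ times a positive
solution $\psi(y,t)$ of the heat equation is a subsolution. On a graph
this fails by at most a multiple of $w$, while $L(tw)\ge w$. This
gives Lemma \ref{l:main}. We then let $\psi$ start out equal to $0$ on
the range of $u(\cdot,0)$ and equal to $1$ a unit distance away. Heat
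spreads instantly, so $\psi$ has a Gaussian lower bound at \emph{every}
height. In particular, we never need to know where the graph has moved.

We use two standard facts (see \cite{EH1}, \cite{EH2}):
\begin{equation}\label{e:std}
    Lw=|A|^2w\ge0 \, , \qquad L\eta\le0 \, .
\end{equation}
The first is the vertical component of the difference of the
identities $\partial_t\nn=\nabla H$ and $\Delta\nn=\nabla H-|A|^2\nn$.
For the second, \eqref{e:mcf} says that $Lx_i=Ly=0$, and so
$L\eta=2\sum_{i=1}^n|\nabla x_i|^2-2n\le0$.

\begin{Lem}\label{l:main}
Let $u$ be as in Proposition \ref{p:grad}. Suppose that
$\psi(y,t)\ge0$ is continuous on $\RR\times[0,T]$, that
$\psi(\cdot,0)$ vanishes on the range of $u(\cdot,0)$, and that for
$t>0$ the function $\psi$ is smooth with
\[
    \psi_t=\psi_{yy} \, , \qquad |\psi_{yy}|+4\,|\psi_y|\le K \, .
\]
Then $\eta\,\psi\le K\,t\,w$ on $M_t$ for all $t\in[0,T]$.
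\end{Lem}

\begin{proof}
Since $\nabla y=e_{n+1}-w\,\nn$ and $|x|\le1$,
\[
    |\nabla y|^2=1-w^2 \, , \qquad
    |\langle\nabla\eta,\nabla y\rangle|
    =|\langle(2x,0),\,e_{n+1}-w\,\nn\rangle|\le2w \, .
\]
Therefore, where $\eta>0$ and $t>0$, \eqref{e:std} and the bounds
$\eta,w\le1$ give
\begin{align}
    L(\eta\,\psi)
    &=\psi\,L\eta+\eta\,\big(\psi_t-|\nabla y|^2\psi_{yy}\big)
      -2\,\psi_y\,\langle\nabla\eta,\nabla y\rangle \notag\\
    &\le\eta\,w^2\,\psi_{yy}+4\,w\,|\psi_y|
     \;\le\;K\,w\;\le\;L(K\,t\,w) \, . \label{e:key}
\end{align}
Where $\eta\le0$ (this includes $\partial M_t$) or $t=0$, we have
$\eta\,\psi\le0\le Ktw$. The weak maximum principle, applied on the
compact set $\{\eta\ge0\}\subset B_1\times[0,T]$, now gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:grad}]
Let $\chi(s)$ equal $0$ for $s\le0$, $3s^2-2s^3$ for $0\le s\le1$, and
$1$ for $s\ge1$. The even $C^{1,1}$ function $g(y)=\chi(|y|-m)$
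vanishes on $[-m,m]$ and has $|g'|\le3/2$ and, almost everywhere,
$|g''|\le6$. Its heat evolution
\[
    \psi(y,t)=(4\pi t)^{-1/2}\int_{\RR}g(y+s)\,\e^{-s^2/(4t)}\,ds
\]
is an average of translates of $g$, so it obeys the same derivative
bounds. Lemma \ref{l:main} thus gives $\eta\,\psi\le12\,t\,w$.

If $y\ge0$, then $g(y+s)=1$ for $m+1\le s\le m+2$. As $\psi$ is even
in $y$, it follows that
\[
    \psi(y,t)\ge(4\pi t)^{-1/2}\,\e^{-(m+2)^2/(4t)}
    \qquad\text{for all } y\in\RR \, .
\]
Inserting this in $\eta/w\le12\,t/\psi$ gives \eqref{e:point}.
\end{proof}

This completes the proof of Theorem \ref{t:grad}.

\section{The area estimate for graphs}\label{s:area}

A weight in time also shortens the proof of the other estimate in
\cite{CM}, their theorem 2:

\begin{Thm}\label{t:area}
Whenever the graph of $u:B_{\sqrt{2n+1}\,r}\times[0,r^2]\to\RR$ flows
by mean curvature, we have
\begin{equation}\label{e:area}
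    \int_{B_{r/2}}v(x,r^2)\,dx\le
    C(n)\,r^n\,\big(1+r^{-1}\|u(\cdot,0)\|_\infty\big)^2 \, .
\end{equation}
\end{Thm}

The comparison with spheres and the two integrations by parts below
are taken from \cite{CM}. There they lead to a nonlinear differential
inequality for the area. Once the area is multiplied by $t^2$, its
derivative is simply bounded above.

\begin{proof}
Scale so that $r=1$, and put $\rho=\sqrt{2n+1}$ and
$b=\|u(\cdot,0)\|_\infty+\rho$. The two functions
$h_\pm=|x|^2+(y\pm b)^2+2nt$ satisfy $Lh_\pm=0$. They are at least
$\rho^2$ where $t=0$ or $|x|=\rho$, and hence everywhere. So $u$ never
takes the values $\pm b$ when $|x|<1$ and $t\le1$. By continuity,
$|u|\le b$ on $B_1\times[0,1]$.

Let $\zeta=1-|x|$. All integrals below are over $B_1$, with respect to
$dx$. Writing $v=1/v+\langle du,du/v\rangle$ and integrating by parts,
we get
\begin{equation}\label{e:a1}
    \int\zeta^2v
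    =\int\Big(\frac{\zeta^2}{v}
      -2\,u\,\zeta\,\frac{\langle d\zeta,du\rangle}{v}
      +\zeta^2uH\Big)
    \le\int\big(1+2b+b\,\zeta^2|H|\big) \, .
\end{equation}
Next, $v_t=\langle du/v,du_t\rangle$ and $u_t=-Hv$, so another
integration by parts gives
\begin{equation}\label{e:a2}
    \frac{d}{dt}\int\zeta^4v
    =\int\big(4\,\zeta^3H\,\langle d\zeta,du\rangle-\zeta^4H^2v\big)
    \le\int\big(8\,\zeta^2-\tfrac12\,\zeta^4H^2\big)\,v \, .
\end{equation}
Set $q=t\,\zeta^2|H|$. Using $t,\zeta\le1\le v$, then \eqref{e:a2} and
\eqref{e:a1}, we find
\begin{align*}
    \frac{d}{dt}\Big(t^2\int\zeta^4v\Big)
    &\le10\,t\int\zeta^2v-\frac12\int q^2\\
    &\le\int\big(10+20\,b+10\,b\,q-\tfrac12\,q^2\big)
    \le50\,(1+b)^2\,|B_1| \, .
\end{align*}
Integrate over $0\le t\le1$. Since $\zeta\ge1/2$ on $B_{1/2}$, this
gives \eqref{e:area}.
\end{proof}

Both theorems hold for open balls as well: apply them with $r'<r$ in
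place of $r$ and let $r'\to r$.

\end{document}
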